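\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cj}[1]{\overline{#1}}

\title{A short proof of the asymptotic formulas for Faber polynomials
of domains with piecewise analytic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ map the exterior of the unit disk conformally onto the exterior
of a piecewise analytic curve $L$, not necessarily a Jordan curve, with
positive exterior angles. Mi\~na-D\'iaz determined the asymptotic behavior
of the associated Faber polynomials inside $L$, on $L$ and outside $L$. We
derive his formulas from one elementary lemma, applied to the logarithm of
$\psi(w)-z$ with its zeros divided out. A corner enters through the jump of
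$\psi$ across a cut, which is the difference of two Schwarz reflections. No
expansion of $\psi'$ or of the generating function is needed. The proof also
shows that the powers of $\log n$ allowed for in the original formulas never
occur.
\end{abstract}

\section{Introduction}

Let $\psi(w)=cw+c_0+c_1w^{-1}+\cdots$, $c\neq0$, be a conformal map of
$\Delta:=\{w:1<|w|\leq\infty\}$ onto a domain $\Omega$, and let $\phi$ be its
inverse. We write
\[
\mathbb{T}:=\partial\Delta,\qquad L:=\partial\Omega,\qquad
G:=\mathbb{C}\setminus\cj{\Omega}.
\]
Discarding the negative powers of $z$ in the expansion of $\phi(z)^n$ at
$\infty$ gives the Faber polynomial $F_n(z)$. Equivalently
\cite[Ch.~3]{Pom}, for large $w$,
\begin{equation}\label{gen}
\log\frac{\psi(w)-z}{cw}=-\sum_{n=1}^\infty\frac{F_n(z)}{n\,w^n}.
\end{equation}

We work under the two hypotheses of Mi\~na-D\'iaz \cite{MD}. An
\emph{analytic arc} is a path with a parametrization that is analytic and has
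nonzero derivative on the closed interval $[0,1]$.

\begin{enumerate}
\item[\textbf{A.1:}] $\psi$ extends continuously to $\mathbb{T}$, and distinct
points $\omega_k=e^{i\Theta_k}$, $1\leq k\leq s$, divide $\mathbb{T}$ into open
arcs $\ell$ such that $\psi$ is one-to-one on $\ell$ and traces an analytic
arc on $\cj{\ell}$.
\end{enumerate}

The points $z_k:=\psi(\omega_k)$, some of which may coincide, are the
\emph{corners}. Let $\lambda_k\pi\in[0,2\pi]$ be the angle at $z_k$, measured
in $\Omega$, between the images of the two arcs that meet at $\omega_k$. When
$\lambda_k>0$, Lehman's theorem (stated in Section~\ref{sec:jump}) expands
$\psi$ in powers of $w-\omega_k$ and $\log(w-\omega_k)$. Such an $\omega_k$ is
\emph{relevant} if $\lambda_k\notin\{1,2\}$ or if its expansion contains a
logarithm.

\begin{enumerate}
\item[\textbf{A.2:}] All $\lambda_k$ are positive, and some $\omega_k$ is
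relevant.
\end{enumerate}

For Jordan curves, Pritsker \cite{Pri} found the pointwise behavior of $F_n$
on $L$, and Gaier \cite{Gai} bounded $F_n$ in $G$ when there are no cusps. The
main theorem of \cite{MD} gives the leading term of $F_n$ in $G$ under A.1 and
A.2, and three companion theorems give uniform formulas on $\cj{\Omega}$. More
recently, Mi\~na-D\'iaz, Rubin and Wennman \cite{MRW} and Starovoitov
\cite{Sta} have studied the values and norms of $F_n$ on piecewise Dini-smooth
Jordan curves. For the formulas of \cite{MD} themselves we know of no proof
besides the original one.

That proof integrates $w^n\psi'(w)/(\psi(w)-z)$ around short radial cuts
ending at the $\omega_k$. The integrand is expanded in several cases,
according to the size of $\lambda_k$ and the logarithms present, and is
integrated term by term \cite[Lemma~5.3]{MD}. The resulting logarithmic
integrals are estimated by induction. Two geometric lemmas, needed mainly for
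$z\in L$, locate the reflected arcs and the poles
\cite[Lemmas~5.1, 5.2]{MD}.

We keep the contour, but integrate the logarithm \eqref{gen} and take its jump
before expanding anything. If $\psi^\pm$ are the values of $\psi$ on the two
edges of a cut, this jump is
\[
\log\Big(1+\frac{\psi^+-\psi^-}{\psi^--z}\Big).
\]
So we only need the leading term of $\psi^+-\psi^-$, which does not depend on
$z$. For $z\in\cj{\Omega}$ the same argument applies once the zeros of
$\psi(w)-z$ have been divided out.

The tools are classical. The contour, taken here from \cite{MD}, is of the
Hankel type used in singularity analysis \cite{FO}. With one zero divided out,
\eqref{gen} becomes the generating function of the Grunsky coefficients
\cite[Ch.~3]{Pom}, whose asymptotics for curves with corners were obtained by
Johansson and Viklund \cite{JV}, also by reflection and contour deformation.
Comparing the reflections in the two sides of a corner is the familiar device
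behind the Schwarz--Christoffel formula. Beyond textbook complex analysis we
use only Lehman's theorem, which is already needed to state the results.

Section~\ref{sec:results} states the formulas, Section~\ref{sec:jump} computes
the jump of $\psi$, and Section~\ref{sec:proofs} contains the proofs. The main
theorem follows at once from Lemmas~\ref{lem:jump} and~\ref{lem:coef}. We do
not revisit the second-order terms discussed in \cite[Remarks~2.6, 5.4]{MD},
or the applications to zeros given in that paper.

\section{Asymptotic formulas for $F_n(z)$}\label{sec:results}

Near $\omega_k$ we put $y=w-\omega_k$ and use the branch
$|\arg y-\Theta_k|\leq\pi$. To a relevant $\omega_k$ we attach the following
constants, as in \cite{MD}. If $\lambda_k\notin\{1,2\}$, let
$A_ky^{\lambda_k}$ be the first term in the expansion of $\psi(w)-z_k$, and set
\[
\Lambda_k:=\lambda_k,\qquad M_k:=0,\qquad
\mathcal{C}_k:=\frac{1}{\Gamma(-\lambda_k)\Gamma(\lambda_k)}
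=-\frac{\lambda_k\sin\pi\lambda_k}{\pi}.
\]
If $\lambda_k\in\{1,2\}$, let $A_ky^{r_k+\lambda_k}(\log y)^{m_k}$ be the
first term that contains a logarithm, and set
\[
\Lambda_k:=r_k+\lambda_k,\qquad M_k:=m_k-1,\qquad
\mathcal{C}_k:=(-1)^{\Lambda_k-1}m_k\Lambda_k .
\]
Here $r_k$ and $m_k$ are positive integers, and $A_k\neq0$ in both cases. We
number the relevant points $\omega_1,\ldots,\omega_v$ by increasing
$\Lambda_k$, breaking ties by decreasing $M_k$, and let $1,\ldots,u$ be the
indices with $(\Lambda_k,M_k)=(\Lambda_1,M_1)$. Then
$\mathcal{C}_k=\mathcal{C}_1$ for $k\leq u$. Finally, let
\[
\alpha_{\beta,m}(n):=\int_0^1x^n(1-x)^\beta\big(\log(1-x)\big)^m\,dx .
\]

The main theorem is the following \cite[Thm.~2.1]{MD}.

\begin{thm}\label{thm:main}
Assume A.1 and A.2. Then, locally uniformly on $G$ as $n\to\infty$,
\begin{equation}\label{main}
F_n(z)=\alpha_{\Lambda_1-1,M_1}(n)\left(\mathcal{C}_1\sum_{k=1}^u
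\frac{A_ke^{i(n+\Lambda_1)\Theta_k}}{z-z_k}+o(1)\right).
\end{equation}
\end{thm}

\begin{rem}
Lemma~\ref{lem:jump} will show that every $M_k$ is zero. We therefore omit the
powers of $\log n$ that appear in the original version of the next theorem.
\end{rem}

We pass to $\cj{\Omega}$, still assuming A.1 and A.2. A \emph{preimage} of $z$
is a point $a\in\cj{\Delta}$ with $\psi(a)=z$; by A.1 there are finitely many.
Its \emph{weight} $\lambda(a)$ is $\lambda_k$ if $a=\omega_k$, and $1$
otherwise. Summing over the preimages of $z$, put
\[
\Phi_n(z):=\sum_{a}\lambda(a)\,a^n ,
\]
so that $\Phi_n=\phi^n$ in $\Omega$. Let $L_1$ consist of the points of $L$
with exactly one preimage, of weight $1$. Let $L_2$ consist of the points with
exactly two preimages, both of weight $1$, together with the corners $z_k$ for
which $\lambda_k=2$. The next two statements correspond to
\cite[Thm.~2.3]{MD} and \cite[Thms.~2.4, 2.5]{MD}.

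\begin{thm}\label{thm:closure}
Suppose that either
\begin{enumerate}
\item[(a)] $E$ is a closed set contained in $\Omega\cup L_1$ or in $L_2$, or
\item[(b)] $E$ consists of a single corner.
\end{enumerate}
Then $F_n(z)=\Phi_n(z)+O(n^{-\Lambda^*})$ uniformly on $E$, where
\[
\Lambda^*:=\min\Big(\{\Lambda_1\}\cup
\{r_k:\ k\leq v,\ \lambda_k\in\{1,2\},\ z_k\in E\}\Big).
\]
\end{thm}

\begin{thm}\label{thm:away}
Let $E$ be a closed set containing no corner.
\begin{enumerate}
\item[(a)] If $E\subset\Omega\cup L_1$, then $\phi$ continues univalently to a
neighborhood of $E$, on which \eqref{main} holds uniformly with
$F_n-\phi^n$ in place of $F_n$.
\item[(b)] If $E\subset L_2$ is a simple analytic arc, let $\phi_+$, $\phi_-$
be the continuations of $\phi$ across $E$ from its two sides. Then
\eqref{main} holds uniformly on a neighborhood of $E$ with
$F_n-\phi_+^n-\phi_-^n$ in place of $F_n$.
\end{enumerate}
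\end{thm}

In the arXiv text of \cite[Thm.~2.3(a)]{MD} the range $k\leq v$ is printed as
$k\leq u$. This is a misprint: the proof there gives $k\leq v$, and
Remark~\ref{rem:range} shows that the larger range is necessary.

\section{Lehman expansion and the jump of $\psi$ near $\omega_k$}
\label{sec:jump}

For $0<\sigma<1$, let $D_\sigma$ be the set $\{\sigma\leq|w|\leq\infty\}$ cut
along the segments $[\sigma\omega_k,\omega_k)$. We include both edges of each
cut, so that $D_\sigma$ is compact. For a function $f$ on $D_\sigma$, the
values on the edges are
\[
f^\pm(x\omega_k):=\lim_{\theta\to0+}f(xe^{\pm i\theta}\omega_k),
\qquad\sigma\leq x<1 .
\]

An analytic arc with parametrization $f$ has, near each parameter value, a
Schwarz function $S(\zeta)=\cj{f(\cj{f^{-1}(\zeta)})}$; see \cite{Dav}. It is
analytic, $S'\neq0$, and $S(\zeta)=\cj{\zeta}$ on the arc. The reflection
formula $\psi(w)=\cj{S(\psi(1/\cj{w}))}$, applied along each of the compact
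arcs $\cj{\ell}$, extends $\psi(w)/w$ to a function continuous on some
$D_{\sigma_0}$ and analytic in its interior. In particular, if $S_k^\pm$ are
the Schwarz functions at $z_k$ of the two arcs belonging to $\omega_k$, then
for $x$ near $1$
\begin{equation}\label{reflect}
\psi^\pm(x\omega_k)=\cj{S_k^\pm(\zeta)},\qquad\zeta:=\psi(\omega_k/x).
\end{equation}
Also $\psi'(a)\neq0$ for $a\in\ell$. Indeed, $f^{-1}\circ\psi$ is real and
monotone along $\ell$ near $a$, so its local degree at $a$ is odd, and a
degree $\geq3$ would contradict univalence in $\Delta$.

\medskip
\noindent\textbf{Lehman's theorem} \cite[Thm.~1]{Leh}. \emph{Let
$\lambda_k>0$. As $y=w-\omega_k\to0$ with $\arg y$ bounded, the continuation
of $\psi(w)-z_k$ has an asymptotic expansion in the functions}
\[
y^{l+j\lambda_k}(\log y)^m,\qquad l\geq0,\quad j\geq1,\quad m\geq0,
\]
\emph{ordered by increasing exponent of $y$ and then by decreasing $m$. Here
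$m=0$ if $\lambda_k$ is irrational, and $m\leq l/p$ if $\lambda_k$ is a
reduced fraction with numerator $p$. The coefficient of $y^{\lambda_k}$ is not
zero.}
\medskip

We use this only within $D_{\sigma_0}$. Together with the preceding paragraph,
it shows that for every finite $a\in\cj{\Delta}$ there is $\kappa_a\neq0$ with
\begin{equation}\label{lead}
\psi(w)-\psi(a)=\kappa_a(w-a)^{\lambda(a)}(1+o(1)),
\qquad w\to a\ \text{ in } D_{\sigma_0}.
\end{equation}

\begin{lem}\label{lem:jump}
Let $J_k(x):=\psi^+(x\omega_k)-\psi^-(x\omega_k)$. If $\omega_k$ is not
relevant, then $J_k(x)=0$ for $x$ near $1$. If $\omega_k$ is relevant, then
$M_k=0$ and, as $x\to1-$,
\begin{equation}\label{jump}
J_k(x)\sim-\frac{2\pi i}{\Lambda_k}\,\mathcal{C}_kA_k
e^{i\Lambda_k\Theta_k}(1-x)^{\Lambda_k}.
\end{equation}
\end{lem}

\begin{proof}
On the two edges $y=(1-x)e^{i(\Theta_k\pm\pi)}$, so integer powers of $y$ have
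no jump and $\log y$ jumps by $2\pi i$. If $\lambda_k\notin\{1,2\}$, then
\eqref{lead} gives
$J_k\sim2i\sin(\pi\lambda_k)A_ke^{i\lambda_k\Theta_k}(1-x)^{\lambda_k}$, which
is \eqref{jump}. If $\lambda_k\in\{1,2\}$ and $\omega_k$ is relevant, then
$\psi=P(y)+y^{\Lambda_k}Q(\log y)+o(y^{\Lambda_k})$, where $P$ and $Q$ are
polynomials and $Q(X)$ has leading term $A_kX^{m_k}$. Hence
\begin{equation}\label{jumplog}
J_k\sim2\pi i\,m_kA_k(-1)^{\Lambda_k}e^{i\Lambda_k\Theta_k}
(1-x)^{\Lambda_k}\big(\log(1-x)\big)^{M_k}.
\end{equation}
If $\omega_k$ is not relevant, then $J_k=O((1-x)^N)$ for every $N$.

On the other hand, $\cj{J_k}=(S_k^+-S_k^-)(\zeta)$ by \eqref{reflect}, and
$|\zeta-z_k|\asymp(1-x)^{\lambda_k}$. The analytic function $S_k^+-S_k^-$
either vanishes identically or has a zero of finite order $d_k$ at $z_k$. So
either $J_k=0$ near $1$, or $|J_k|\asymp(1-x)^{d_k\lambda_k}$. This forces
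$J_k=0$ at a point that is not relevant. It also forces $M_k=0$ in
\eqref{jumplog}, which then becomes \eqref{jump}.
\end{proof}

\begin{rem}
Thus $\omega_k$ is relevant exactly when $S_k^+\not\equiv S_k^-$, and then
$\Lambda_k=d_k\lambda_k$. If $\omega_k$ is not relevant, $\psi$ is analytic at
$\omega_k$ by Morera's theorem. This answers a question raised in the
introduction of \cite{MD}. A closely related and deeper result is Kaiser's
theorem \cite{Kai} that the mapping function at an analytic corner belongs to
a quasianalytic class.
\end{rem}

\section{Proofs of the asymptotic formulas}\label{sec:proofs}

Each quantity to be estimated is a Laurent coefficient of the logarithm of a
function without zeros in $\cj{\Delta}$. The following lemma reads off such a
coefficient from the values of the function on the cuts.

\begin{lem}\label{lem:coef}
Let $K\subset\mathbb{C}$ be compact. Let $q(z,w)$ be continuous on
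$K\times D_{\sigma_0}$, analytic in $w$ in the interior of $D_{\sigma_0}$, and
nonzero on $K\times\cj{\Delta}$, with $q(z,\infty)=1$. Write
$\log q(z,w)=-\sum_{n\geq1}b_n(z)/(nw^n)$ for $w\in\Delta$. Suppose that for
some $\rho>0$ and some bounded functions $B_k$ on $K$,
\begin{equation}\label{hyp}
\frac{q^+(z,x\omega_k)}{q^-(z,x\omega_k)}=1+\big(B_k(z)+o(1)\big)(1-x)^\rho,
\qquad1\leq k\leq s,
\end{equation}
uniformly on $K$ as $x\to1-$. Then, uniformly on $K$,
\[
b_n(z)=\alpha_{\rho-1,0}(n)\left(\frac{\rho}{2\pi i}
\sum_{k=1}^sB_k(z)\,\omega_k^n+o(1)\right).
\]
If the quotients in \eqref{hyp} are only known to be $1+O((1-x)^\rho)$
uniformly, then $b_n(z)=O(n^{-\rho})$ uniformly.
\end{lem}

\begin{proof}
By compactness, $q$ has no zero on $K\times D_\sigma$ for some $\sigma<1$.
Since $D_\sigma$ contracts radially to $\infty$, the function $g=\log q$ with
$g(z,\infty)=0$ is well defined and continuous on $K\times D_\sigma$. Collapse
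the circle $|w|=2$ onto the boundary of $D_\sigma$. The path runs outward on
each edge marked $-$ and inward on each edge marked $+$, so
\[
b_n(z)=-\frac{n}{2\pi i}\oint_{|w|=2}w^{n-1}g\,dw
=\sum_{k=1}^s\frac{n\,\omega_k^n}{2\pi i}\int_\sigma^1
x^{n-1}(g^+-g^-)(z,x\omega_k)\,dx+O(n\sigma^n).
\]
By uniform continuity, $g^+-g^-\to0$ uniformly as $x\to1$. For $x$ near $1$ it
is therefore the principal logarithm of $q^+/q^-$, and equals
$(B_k(z)+o(1))(1-x)^\rho$, respectively $O((1-x)^\rho)$. Both assertions
follow, because
\[
n\int_0^1x^{n-1}(1-x)^\rho\,dx=\rho\,\alpha_{\rho-1,0}(n)
\sim\Gamma(\rho+1)\,n^{-\rho},
\]
while for each $\delta>0$ the range $x\leq1-\delta$ contributes an
exponentially small amount to all these integrals.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $K\subset G$ be compact and take $q(z,w)=(\psi(w)-z)/(cw)$. This function
has no zero on $K\times\cj{\Delta}$, and $b_n=F_n$ by \eqref{gen}. On the
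$k$th cut,
\begin{equation}\label{ratio}
\frac{q^+}{q^-}=1+\frac{J_k(x)}{\psi^-(x\omega_k)-z},
\end{equation}
and the last denominator tends to $z_k-z$, which is bounded away from zero on
$K$. By Lemma~\ref{lem:jump}, $M_1=0$ and \eqref{hyp} holds with
$\rho=\Lambda_1$ and
\[
B_k(z)=\frac{2\pi i}{\Lambda_1}\,
\frac{\mathcal{C}_1A_ke^{i\Lambda_1\Theta_k}}{z-z_k}\quad(k\leq u),
\qquad B_k(z)=0\quad(k>u).
\]
Lemma~\ref{lem:coef} now gives \eqref{main}.
\end{proof}

For the other two theorems we divide out the zeros $t_j=t_j(z)$ of
$\psi(w)-z$. That is, we apply Lemma~\ref{lem:coef} to
\begin{equation}\label{divide}
q(z,w)=\frac{\psi(w)-z}{cw}\prod_j\Big(1-\frac{t_j}{w}\Big)^{-\mu_j},
\qquad\text{for which}\qquad b_n(z)=F_n(z)-\sum_j\mu_jt_j^n .
\end{equation}
Formula \eqref{ratio} remains true on every cut across which the product has
no jump.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:away}}]
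Let $z_0\in\cj{\Omega}$ be finite and not a corner. At each preimage of $z_0$
the map $\psi$ is analytic with nonzero derivative. Let $t_j(z)$ be the
corresponding local inverses, defined on a closed disk $K$ centered at $z_0$
that contains no corner, and take $\mu_j=1$ in \eqref{divide}. The
singularities at $w=t_j(z)$ are removable, and $q$ is continuous on
$K\times D_{\sigma_0}$. Since $q(z_0,\cdot)$ has no zero on $\cj{\Delta}$, we
can shrink $K$ so that $q$ has none on $K\times\cj{\Delta}$. As \eqref{ratio}
holds on every cut, the preceding proof gives \eqref{main} uniformly on $K$,
with $F_n-\sum_jt_j^n$ in place of $F_n$.

It remains to identify the $t_j$ and cover $E$ by finitely many neighborhoods.
In case (a) there is a single $t_1$, and it equals $\phi$ on $K\cap\Omega$
because $q(z,\phi(z))\neq0$. The map $\psi$ is one-to-one on the compact set
of preimages of $E$ and locally univalent at each of its points. It is
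therefore univalent on a neighborhood of that set, and its inverse is the
required continuation of $\phi$. A neighborhood of $\infty$ is handled by the
maximum principle outside a large circle, since the error term is analytic in
$\Omega$, including at $\infty$.

In case (b) the arcs $|t_1|=1$ and $|t_2|=1$ both contain the piece of $E$
near $z_0$, and the sets $|t_1|>1$ and $|t_2|>1$ are disjoint because $\psi$
is univalent in $\Delta$. So $t_1$ and $t_2$ are the continuations $\phi_\pm$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:closure}}]
Theorem~\ref{thm:away}(a) covers a neighborhood of $\infty$, so we may assume
that $K:=E$ is a compact subset of $\mathbb{C}$. In \eqref{divide} let the
$t_j$ be the preimages of $z$ and the $\mu_j$ their weights, so that
$b_n=F_n-\Phi_n$. A noninteger $\mu_j$ occurs only when $t_j$ is some
$\omega_k$, and the principal power is then analytic off $[0,\omega_k]$. By
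\eqref{lead}, each $q(z,\cdot)$ is continuous on $D_{\sigma_0}$, analytic in
its interior and nonzero on $\cj{\Delta}$. By Lemma~\ref{lem:coef}, it
suffices to show that $q$ is jointly continuous and that, on every cut,
\begin{equation}\label{goal}
q^+/q^-=1+O\big((1-x)^{\Lambda^*}\big)\quad\text{uniformly on }E.
\end{equation}
If $z_k\notin E$, then \eqref{goal} follows from \eqref{ratio} and
Lemma~\ref{lem:jump}. If $z_k\in E$ and $\lambda_k\in\{1,2\}$, then either
$J_k=0$ near $1$ or $J_k=O((1-x)^{r_k+\lambda_k})$, so \eqref{goal} follows
from \eqref{ratio} once we know that, for some $C>0$ and all $x$ near $1$,
\begin{equation}\label{lower}
|\psi^-(x\omega_k)-z|\geq C(1-x)^{\lambda_k},\qquad z\in E.
\end{equation}

\emph{Case (b).} Here $E$ is one point, so $q$ is jointly continuous, and
\eqref{lower} follows from \eqref{lead}. There remain the cuts with
$E=\{z_k\}$ and $\lambda_k\notin\{1,2\}$. On such a cut, \eqref{reflect} gives
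\[
\cj{q^+/q^-}=e^{2\pi i\lambda_k}\,
\frac{S_k^+(\zeta)-\cj{z_k}}{S_k^-(\zeta)-\cj{z_k}}.
\]
The numerator and denominator have simple zeros at $\zeta=z_k$, so the
right-hand side is analytic there. Its value at $z_k$ is $1$, because $q$ is
continuous and nonzero at $\omega_k$. Hence
$q^+/q^-=1+O(|\zeta-z_k|)=1+O((1-x)^{\lambda_k})$, and
$\lambda_k=\Lambda_k\geq\Lambda^*$.

\emph{Case (a).} The exterior angles at a point of $L$ do not overlap, so a
corner with $\lambda_k=2$ has only one preimage. Thus the weights of the
preimages of any $z\in E$ are integers, and their sum is the same for all
$z\in E$, namely $1$ or $2$. We now list the $t_j(z)$ with repetition,
according to weight.

Fix $z_0\in E$ and a preimage $a$ of $z_0$, of weight $\lambda$. By
\eqref{lead}, near $a$ we can write $\psi=z_0+h^\lambda$, where
$h(w)=\gamma(w-a)+o(|w-a|)$ and $\gamma\neq0$. We claim that
\begin{equation}\label{quot}
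\frac{h(w)-h(t)}{w-t}\to\gamma\qquad\text{as }w,t\to a,\quad
w\in D_{\sigma_0},\quad t\in\cj{\Delta}.
\end{equation}
For $|w-t|\geq|t-a|/2$ this is clear, since then $|w-a|+|t-a|\leq5|w-t|$. For
$t\neq a$ near $a$, the disk $|w-t|\leq|t-a|/2$ misses the cuts because
$|t|\geq1$. The maximum principle in $w$ on this disk gives the rest of
\eqref{quot}.

In particular, $h$ is one-to-one on $\cj{\Delta}$ near $a$. A point
$z\in E\setminus\{z_0\}$ close to $z_0$ therefore has at most $\lambda$
preimages near $a$, each of weight $1$. All preimages of $z$ lie near those of
$z_0$, and the total weights agree, so exactly $\lambda$ of them lie near $a$.
Their images under $h$ are the $\lambda$th roots of $z-z_0$. Taking products
over the $t_j(z)$ near $a$, we obtain
\[
\frac{\psi(w)-z}{\prod(w-t_j)}=\prod\frac{h(w)-h(t_j)}{w-t_j},
\]
and this also holds for $z=z_0$. By \eqref{quot}, $q$ is continuous at
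$(z_0,a)$. If $w$ is not a preimage of $z_0$, continuity at $(z_0,w)$ is
immediate, since the list $t_j(z)$ converges to the list $t_j(z_0)$ up to
order.

Consequently $|q|$ is bounded below near $E\times\cj{\Delta}$, and so
\[
|\psi^-(x\omega_k)-z|\geq C\prod_j|x\omega_k-t_j(z)|,\qquad z\in E,
\]
for $x$ near $1$. Every factor is at least $1-x$, because $|t_j|\geq1$. If
$z_k\in E$, the count above with $a=\omega_k$ shows that at most $\lambda_k$
of the $t_j(z)$ lie within a fixed small distance of $\omega_k$. This proves
\eqref{lower}.
\end{proof}

\begin{rem}\label{rem:range}
Let $L$ bound a square with a half-disk attached along one full side. The two
right angles have $\lambda_k=3/2$. At the two points where a segment joins the
semicircle, $\lambda_k=1$ and $d_k=2$, so $\Lambda_k=2$ and $r_k=1$. Thus
$\Lambda_1=3/2$, $u=2$ and $v=4$. If $E\subset L_1$ consists of one of the
latter two points, then \eqref{ratio}, \eqref{lead} and \eqref{jump} give
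\eqref{hyp} with $\rho=1$ and exactly one nonzero $B_k$. Hence
$|F_n-\Phi_n|\asymp1/n$ on $E$, and the range $k\leq v$ in
Theorem~\ref{thm:closure} cannot be reduced to $k\leq u$.
\end{rem}

\end{document}
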